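\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\title{\large\bf Geodesic form of the charged particle motion equations\\
in an arbitrary electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The world lines of a charged test particle depend on six parameters. It is
proved that in a nonzero field at most a five-parameter family of them can be
geodesics of one affine connection on spacetime, whatever its torsion and
nonmetricity. The fields, families and connections attaining this bound are
determined locally, with no symmetry assumed. Such a family is necessarily
isotropic for a second Lorentzian metric, and either torsion alone or
nonmetricity alone suffices to make it geodesic. A generic field admits no
such family.
\end{abstract}

To geometrize a force, in Einstein's sense, is to exhibit a space whose
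geodesics are the paths of the particles subject to that force. For gravitation
one connection on spacetime serves all the paths. For the electromagnetic force
one has to ask how many paths a connection can serve, and which ones.

Korotchenko \cite{K} considered a charge in a potential field, observed from an
inertial frame. He represented its trajectories as isotropic geodesics of a
space with the metric
\begin{equation}\label{e1}
 v^2dt^2-d\mathbf{x}^2 ,
\end{equation}
where $v$ is the particle speed, and with a connection having both torsion and
nonmetricity. In that work the form (\ref{e1}) is postulated, and magnetic and
gravitational fields are not treated. It is also left open whether one
connection could carry several energies, and whether both departures from
Riemannian geometry are needed.

Other work approaches the question from two sides. On the negative side, the
whole set of trajectories of a nontrivial magnetic field on a Riemannian
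manifold is not the set of geodesics of any affine connection
\cite[Prop.~2.1]{BCFR}; this obstruction is taken up again in \cite{LM}. On the
positive side, in a stationary field the spatial orbits of one energy are
geodesics of a Jacobi or Jacobi--Randers metric \cite{G,CGGMW,CGM}, and in any
field the world lines are locally projections of isotropic geodesics of a
five-dimensional Kaluza--Klein space \cite{M}. These results do not say which
subfamilies of world lines can be geodesic in spacetime itself.

The present paper answers this question for the largest possible subfamilies.
The main result, reached in Secs.~2 and 3, is that isotropy with respect to a
metric generalizing (\ref{e1}) is forced, and that one first-order equation is
then necessary and sufficient. The connection is simplified in Sec.~4, and the
equation is solved in Secs.~5 and 6. Generic fields are treated in Sec.~7 and
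additional dimensions in Sec.~8.

All objects are smooth, all statements are local, and $c=1$. A geodesic of a
connection means an autoparallel with any parametrization. Symmetric tensors are
often written as quadratic forms, so that a product $\alpha\beta$ of one-forms
stands for $u\mapsto\alpha(u)\beta(u)$.

\bigskip
1. Let $(M,\eta)$ be a time-oriented spacetime of signature $(+,-,-,-)$, not
necessarily flat, with Levi-Civita connection $\nabla$. Let $F$ be a closed
two-form, the electromagnetic field multiplied by $e/m$. Define the vector $Fu$
by $\eta(z,Fu)=F(z,u)$. The motion equations in proper time $\tau$ are
\begin{equation}\label{e2}
 \nabla_uu=Fu,\qquad \eta(u,u)=1 .
\end{equation}
They define a flow on the seven-dimensional bundle $H$ of future-directed unit
vectors, whose fibres $H_x$ are hyperboloids. A \emph{$j$-parameter family} of
world lines is a $(j+1)$-dimensional submanifold $\Sigma\subset H$ to which this
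flow is tangent.

An arbitrary affine connection has the form $D_VZ=\nabla_VZ-C(V,Z)$, where $C$
is a tensor. The world lines of $\Sigma$ are geodesics of $D$ if and only if
\begin{equation}\label{e3}
 \bigl(C(u,u)-Fu\bigr)\wedge u=0
\end{equation}
for all $u\in\Sigma$. The family is then called \emph{geodesic} for $D$.

A point of a five-parameter family is called \emph{regular} if the projection
$\Sigma\to M$ is a submersion there. Near such a point the fibres
$\Sigma\cap H_x$ are two-dimensional surfaces. The regular points form an open
dense subset of $\Sigma$. Indeed, at any other point the projection has rank
three. If this held on an open set, a piece of $\Sigma$ would project into a
hypersurface of $M$ and contain an open part of some $H_x$. Since the flow is
tangent to $\Sigma$, all vectors of that open part would be tangent to the
hypersurface. This is impossible, because they span $T_xM$.

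\bigskip
2. Fix a point $x$ with $F(x)\ne0$, and suppose that Eq.~(\ref{e3}) holds on
some two-dimensional surface $S\subset H_x$, however small. Nothing is assumed
about the shape of $S$.

To make Eq.~(\ref{e3}) homogeneous, adjoin the length $w$ of $u$ as a variable,
that is, pass to the graded four-dimensional domain
\[
 R=\mathbb{R}[u^0,u^1,u^2,u^3,w]\big/\bigl(w^2-\eta(u,u)\bigr).
\]
Each element of $R$ is uniquely of the form $f_0(u)+wf_1(u)$ with polynomials
$f_0,f_1$. Two classical facts are needed \cite[Chs.~17, 19]{Ei}.

First, $R$ has unique factorization (the Klein--Nagata theorem). This follows
from Nagata's criterion: a Noetherian domain has unique factorization if it has
it after one prime element is inverted. In an orthonormal frame, with
$u^\pm=u^0\pm u^3$, the defining relation is $u^+u^-=w^2+(u^1)^2+(u^2)^2$. Its
right side is irreducible, so $u^+$ is prime, and inverting $u^+$ gives
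$\mathbb{R}[u^+,1/u^+,u^1,u^2,w]$.

Second, the Koszul complex of $u^0,\dots,u^3$ is exact: a polynomial vector or
bivector $\Omega$ with $\Omega\wedge u=0$ equals $Y\wedge u$ for a polynomial
scalar or vector $Y$. The same holds with coefficients in $R$, as is seen by
treating the coefficients of $1$ and $w$ separately.

Consider the bivector
\[
 \Psi=\bigl(C(u,u)-wFu\bigr)\wedge u .
\]
Its components are cubic elements of $R$, and they vanish on the
three-dimensional cone $\hat S=\{(su,s):u\in S,\ s>0\}$. They are not all zero,
since otherwise $Fu\wedge u\equiv0$, and the skew operator $F$ would be scalar,
hence zero. Write $\Psi=P\Omega$, where $P$ is their greatest common divisor,
homogeneous of some degree $d$. Every prime ideal of height one in $R$ is
principal, so none contains all the components of $\Omega$. Their common zero
set therefore has dimension at most two. Hence $\Omega\neq0$ on a dense part of
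$\hat S$, so that $P=0$ on $\hat S$ and $d\ge1$.

From $\Psi\wedge u=0$ it follows that $\Omega\wedge u=0$. Thus
$\Omega=Y\wedge u$, with $Y\neq0$ homogeneous of degree $2-d$, and $d\le2$. A
second use of exactness gives
\begin{equation}\label{e4}
 C(u,u)-wFu=PY+\bigl(\lambda_1(u)+\lambda_0w\bigr)u ,
\end{equation}
where $\lambda_1$ is a linear form and $\lambda_0$ is a number.

If $d=2$, write $P=P_2(u)+w\kappa(u)$ and $Y=Y_0$, a constant vector. If $d=1$
and $P$ does not contain $w$, write $P=\kappa(u)$ and $Y=Y_1(u)+wY_0$. In both
cases the coefficient of $w$ in Eq.~(\ref{e4}) is
\[
 -Fu=\kappa(u)Y_0+\lambda_0u .
\]
The scalar product with $u$ gives
$\kappa(u)\eta(Y_0,u)+\lambda_0\eta(u,u)=0$. Since $\eta$ is not a product of
linear forms, $\lambda_0=0$. Then $\kappa=0$ or $Y_0=0$, so $F(x)=0$, contrary
to assumption.

After rescaling, the only remaining possibility is $P=w-\ell(u)$ for a covector
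$\ell$, with $Y=Y_1(u)+wY_0$. Equation (\ref{e4}) now splits into
\begin{align*}
 -Fu&=Y_1(u)-\ell(u)Y_0+\lambda_0u,\\
 C(u,u)&=\eta(u,u)Y_0-\ell(u)Y_1(u)+\lambda_1(u)u .
\end{align*}
Eliminating $Y_1$ and putting $\lambda=\lambda_1+\lambda_0\ell$, one obtains
\begin{equation}\label{e5}
 C(u,u)=\ell(u)\,Fu+g(u,u)\,Y_0+\lambda(u)\,u ,
\end{equation}
where
\begin{equation}\label{e6}
 g=\eta-\ell^2 .
\end{equation}
Conversely, Eq.~(\ref{e5}) implies Eq.~(\ref{e3}) for every $u\in H_x$ with
$\ell(u)=1$. Note that $P$, and hence $\ell$, is determined by $C$ and $F$ and
does not depend on $S$.

Thus, \emph{if $F(x)\ne0$ and a connection reproduces the Lorentz force on some
surface in $H_x$, then it has the form (\ref{e5}) at $x$. All surfaces on which
it does so lie in one and the same hyperplane section $\ell(u)=1$.}

\bigskip
3. Let $X$ be the vector dual to $\ell$ with respect to $\eta$, and put
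$\sigma=\eta(X,X)$. The hyperplane $\ell(u)=1$ meets $H_x$ in a surface exactly
when $X$ is spacelike, or is nonzero and future-directed with $0\le\sigma<1$.
Such $\ell$ will be called \emph{admissible}. For admissible $\ell$ the form $g$
is Lorentzian, because $\det(\eta-s\ell^2)=(1-s\sigma)\det\eta$ does not vanish
for $0\le s\le1$. The rays through the section fill an open part of the
isotropic cone of $g$. This cone is an irreducible quadric. Hence no open part
of it lies in finitely many hyperplanes, and a quadratic form vanishing on an
open part of it is a multiple of $g$.

Now let $\Sigma$ be a five-parameter geodesic family, restricted to a
neighbourhood of a regular point at which $F\ne0$. By Sec.~2 it is contained in
\[
 \Sigma_\ell=\{u\in H:\ \ell(u)=1\}
\]
for a unique admissible one-form $\ell$. This form is smooth, since it is
determined by $\ell(u_a)=1$ for four linearly independent local sections $u_a$
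of $\Sigma$. Therefore $\Sigma$ is open in $\Sigma_\ell$.

Along any solution of Eq.~(\ref{e2}), the function $f=\ell(u)$ satisfies
\begin{equation}\label{e7}
 df/d\tau=(\nabla_u\ell)(u)+F(X,u).
\end{equation}
On $\Sigma$ one has $f=1$ and $df/d\tau=0$. The quadratic form
$(\nabla_u\ell)(u)+\ell(u)F(X,u)$ therefore vanishes on an open part of the cone
of $g$, and so
\begin{equation}\label{e8}
 \tfrac12\mathcal{L}_X\eta+\ell\;\iota_XF=\varphi\,g
\end{equation}
for some function $\varphi$. Here $\mathcal{L}$ is the Lie derivative and
$\iota_XF=F(X,\cdot)$. Conversely, if Eq.~(\ref{e8}) holds, Eq.~(\ref{e7})
becomes
\[
 df/d\tau=(1-f)\bigl[\varphi\,(1+f)+F(X,u)\bigr],
\]
so the value $f=1$ is preserved and $\Sigma_\ell$ is a five-parameter family.

Thus, \emph{where $F\ne0$, a geodesic family has at most five parameters. Near
a regular point, a five-parameter geodesic family is an open part of
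$\Sigma_\ell$ for a unique admissible solution $\ell$ of Eq.~(\ref{e8}), and its
world lines are isotropic for the Lorentzian metric (\ref{e6}). Conversely,
every admissible solution gives a five-parameter family. The connections for
which it is geodesic are exactly those of Eq.~(\ref{e5}), with $Y_0$, $\lambda$
and the torsion arbitrary. No connection serves two different $\ell$.}

When $X$ is proportional to a Killing vector, the form (\ref{e6}), restricted to
a hypersurface, occurs in the theory of massive particle surfaces \cite{KBG}.
The device of making the force term quadratic by means of the energy constraint
is used there as well.

\bigskip
4. The freedom in the connection is now used to simplify it. Let $\ell$ be an
admissible solution of Eq.~(\ref{e8}), and let $\nabla^g=\nabla+K$ be the
Levi-Civita connection of $g$. Then
\begin{align*}
 g\bigl(K(u,u),z\bigr)&=(\nabla_ug)(u,z)-\tfrac12(\nabla_zg)(u,u)\\
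   &=\ell(u)\,d\ell(z,u)-(\nabla_u\ell)(u)\,\ell(z),\\
 g\bigl(\ell(u)Fu,z\bigr)&=\ell(u)F(z,u)-\ell(u)F(X,u)\,\ell(z).
\end{align*}
By Eq.~(\ref{e8}), the sum of these expressions is
$\ell(u)G(z,u)-\varphi\,g(u,u)\ell(z)$, where
\begin{equation}\label{e9}
 G=F+d\ell .
\end{equation}
Define the vector $Gu$ by $g(z,Gu)=G(z,u)$. On $\Sigma_\ell$, Eq.~(\ref{e2})
then takes the form
\begin{equation}\label{e10}
 \nabla^g_uu=Gu,\qquad g(u,u)=0 .
\end{equation}
Consequently $D_uu=0$ on $\Sigma_\ell$ for each of the two connections
\begin{align}
 D^{T}_VZ&=\nabla^g_VZ-\ell(V)\,GZ,\label{e11}\\
 D^{Q}_VZ&=\nabla^g_VZ-\tfrac12\bigl(\ell(V)\,GZ+\ell(Z)\,GV\bigr).\label{e12}
\end{align}
The first preserves $g$, because $G$ is skew, and its torsion is
$\ell(Z)GV-\ell(V)GZ$. The second has no torsion, and its nonmetricity is
$(D^Q_Vg)(Z,Z)=\ell(Z)G(Z,V)$. A torsion of this algebraic type, formed from the
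field tensor and a velocity, was proposed by Ringermacher \cite{R}. Here $\ell$
is a field on $M$, common to the whole family.

It remains to decide when both tensors can be removed. Any metric for which the
world lines of $\Sigma_\ell$ are isotropic is proportional to $g$, and so has
the same isotropic Levi-Civita geodesics as $g$. By Eq.~(\ref{e10}), the world
lines are among these if and only if every $u\in\Sigma_\ell$ is an eigenvector
of $G$. Finitely many proper eigenspaces cannot cover an open part of the cone.
Hence $G$ must be scalar and, being skew, zero.

Thus, \emph{the world lines of $\Sigma_\ell$ are isotropic geodesics, with
proper time as affine parameter, both of the metric connection (\ref{e11}) and
of the torsion-free connection (\ref{e12}). They are isotropic geodesics of a
Levi-Civita connection if and only if $F=-d\ell$.}

\bigskip
5. Equation (\ref{e8}) can be solved in closed form. Suppose first that
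$\sigma\ne0$, and put $\alpha=\ell/\sigma$ and $h=\sigma\alpha^2-\eta$. Then
\[
 \alpha(X)=1,\qquad h(X,\cdot)=0,\qquad g=\sigma(1-\sigma)\alpha^2-h .
\]
Since $\mathcal{L}_X\alpha=\iota_Xd\alpha$, the left side of Eq.~(\ref{e8})
equals
\[
 \tfrac12X(\sigma)\,\alpha^2+\sigma\,\alpha\;\iota_X(F+d\alpha)
 -\tfrac12\mathcal{L}_Xh .
\]
Both $\iota_X(F+d\alpha)$ and $\mathcal{L}_Xh$ annihilate $X$. Comparing
components in the splitting $TM=\mathbb{R}X\oplus\ker\alpha$ gives
\[
 X(\sigma)=2\varphi\,\sigma(1-\sigma),\qquad
 \iota_X(F+d\alpha)=0,\qquad \mathcal{L}_Xh=2\varphi h .
\]
The first equation fixes $\varphi$. The other two then read
\begin{equation}\label{e13}
 \iota_X\mathcal{B}=0,\quad \mathcal{L}_XJ=0,\qquad\text{where}\quad
 \mathcal{B}=F+d\alpha,\quad J=\frac{1-\sigma}{\sigma}\,h .
\end{equation}
As $\mathcal{B}$ is closed, also $\mathcal{L}_X\mathcal{B}=0$. Equations
(\ref{e13}) therefore say precisely that $J$ and $\mathcal{B}$ are pulled back
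from the local three-dimensional space $V_3$ of integral lines of $X$. The
computation is reversible: for the data below one has
$X=\partial_t/\alpha(\partial_t)$, and Eqs.~(\ref{e13}) hold.

Thus, \emph{the admissible solutions with $\sigma\neq0$ are given, locally on
$\mathbb{R}\times V_3$, by
\begin{equation}\label{e14}
 \eta=\sigma\alpha^2-\frac{\sigma}{1-\sigma}\,J,\qquad
 F=\mathcal{B}-d\alpha,\qquad \ell=\sigma\alpha .
\end{equation}
Here $J$ is any metric and $\mathcal{B}$ any closed two-form on $V_3$. The
function $\sigma$ and the one-form $\alpha$ depend arbitrarily on all four
coordinates, with $\alpha(\partial_t)\ne0$. Either $0<\sigma<1$, $J$ is positive
definite and $X$ points to the future, or $\sigma<0$ and $J$ has signature
$(+,-,-)$.}

For timelike $X$, the condition on $J$ makes the lines of $X$ shear-free. It is
the analogue, for one surface of velocities of a charge, of the condition found
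by Ehlers, Geren and Sachs \cite{EGS} for an isotropic gas of free particles.

Suppose next that $\sigma=0$ on an open set. Equation (\ref{e8}) is equivalent
to the pair
\begin{equation}\label{e15}
 \tfrac12\mathcal{L}_X\eta=\varphi\,\eta+\ell\beta,\qquad
 \iota_XF=-\beta-\varphi\,\ell
\end{equation}
for some one-form $\beta$. The first equation is the known characterization of
a shear-free congruence of null geodesics \cite{RT}, and it determines $\varphi$
and $\beta$. The second requires $\beta(X)=0$. Write $X=\rho k$, with $k$
future-directed, $\nabla_kk=0$ and $\rho>0$. Contracting the first equation with
$X$, and taking its trace, gives
\[
 k(\rho)=2\varphi+\beta(X),\qquad
 k(\rho)+\rho\operatorname{div}k=4\varphi+\beta(X).
\]
Hence $\beta(X)=k(\rho)-\rho\operatorname{div}k$. When this vanishes, choose
coordinates with $X=\partial_r$ and put $A=-\int(\beta+\varphi\ell)\,dr$,
integrating each component. Then $A(X)=0$ and
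$\iota_XdA=\mathcal{L}_XA=-\beta-\varphi\ell$.

Thus, \emph{the admissible solutions with $\sigma\equiv0$ are obtained from any
shear-free congruence of null geodesics, any positive solution of
$k(\rho)=\rho\operatorname{div}k$, and any closed two-form $\mathcal{B}$ on the
space of rays, by setting $F=\mathcal{B}+dA$.} For any solution of
Eq.~(\ref{e8}), the two cases together cover an open dense part of its domain.

\bigskip
6. Some special cases show how these results contain the earlier ones. Let
$\xi$ be a Killing vector with $\iota_\xi F=-d\Phi$. Then
$\eta(\xi,u)+\Phi$ is conserved. On its level $\varepsilon$ one has $\ell(u)=1$
with $\ell=\eta(\xi,\cdot)/(\varepsilon-\Phi)$, so this form solves
Eq.~(\ref{e8}) wherever it is defined and admissible. The bound of five
parameters is therefore attained in every stationary electromagnetic and
gravitational field, and $J$ is then the Jacobi metric \cite{G,CGGMW}. With
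$\xi$ null, the bound is attained in every plane wave.

The fields need not be stationary, even in flat spacetime with $X$ timelike. In
the coordinates of a nonrotating observer with arbitrary acceleration
$\mathbf{a}(t)$, the flat metric is $N^2dt^2-d\mathbf{x}^2$, where
$N=1+\mathbf{a}(t)\cdot\mathbf{x}$. For any function $\gamma(\mathbf{x})>1$ this
has the form (\ref{e14}), with
\[
 \sigma=\gamma^{-2},\qquad \alpha=\gamma N\,dt,\qquad
 J=(\gamma^2-1)\,d\mathbf{x}^2 .
\]
Hence all the fields $F=\mathcal{B}-d(\gamma N)\wedge dt$ attain the bound.

Finally, take an inertial frame and $\ell=dt/\gamma$, where
$\gamma=(1-v^2)^{-1/2}$ and $0<v(\mathbf{x},t)<1$. The metric (\ref{e6}) is then
exactly (\ref{e1}). Equations (\ref{e13}) require that $\partial_t\gamma=0$,
that the electric field be $\mathbf{E}=\operatorname{grad}\gamma$, and that the
magnetic field $\mathcal{B}$ be static. Equation (\ref{e9}) gives
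\[
 G=\mathcal{B}-(1+\gamma^{-2})\,d\gamma\wedge dt ,
\]
which vanishes only where $F=\mathcal{B}-d\gamma\wedge dt$ does.

Thus, \emph{the metric (\ref{e1}) of \cite{K} carries a five-parameter family of
isotropic world lines if and only if the field is static and $v$ is the speed at
one fixed total energy. Any static magnetic field may be present. Where
$F\ne0$, either the torsion or the nonmetricity can be removed, but not both,
and no connection serves all the world lines of two different energies.}

\bigskip
7. It will now be shown that the fields found above are exceptional. Fix $\eta$
on a coordinate domain, and let $\ell$ be an admissible solution of
Eq.~(\ref{e8}) near a point $x$. Choose a constant covector $\nu$ with rational
components such that $\nu\wedge\ell\ne0$ and $\nu(X)\ne0$ at $x$. Make a linear
change of coordinates so that $\nu=dx^0$, and call derivatives in $x^1,x^2,x^3$
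tangential. With $\delta=\partial_0\ell$ and $\mu=\iota_XF$, Eq.~(\ref{e8})
expresses
\begin{equation}\label{e16}
 \nu\delta+\ell\mu-\varphi g,\qquad\text{where }\mu(X)=0,
\end{equation}
through $x$, $\ell$ and the first tangential derivatives of $\ell$.

The linear map sending $(\delta,\mu,\varphi)$ to (\ref{e16}) is injective.
Indeed, if (\ref{e16}) is zero, then $\varphi g$ vanishes on the two-plane
$\ker\nu\cap\ker\ell$, so $\varphi=0$ because $g$ is Lorentzian. Then
$\nu\delta=-\ell\mu$ gives $\delta=s\ell$ and $\mu=-s\nu$ for a number $s$, and
$\mu(X)=0$ gives $s=0$.

Hence $\partial_0\ell$ and $\iota_XF$ are given by fixed smooth functions of
$x$, $\ell$ and its first tangential derivatives. Since $X^0\ne0$, the identity
$\mathcal{L}_XF=d\,\iota_XF$ expresses $\partial_0F$ through $x$ and the
tangential derivatives of $F$ of order at most one and of $\ell$ of order at
most two. By repeated differentiation, the Taylor polynomial of $F$ of degree
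nine at $x$ is a smooth function of $x$ and of the tangential derivatives of $F$
of order at most nine and of $\ell$ of order at most ten. The number of these
arguments is
\[
 4+6\binom{12}{3}+4\binom{13}{3}=2468 .
\]

Let $\mathcal{P}$ be the space of closed two-forms with polynomial coefficients
of degree at most nine. Counting potentials of degree at most ten, modulo
differentials of polynomials of degree at most eleven, gives
\[
 \dim\mathcal{P}=4\binom{14}{4}-\binom{15}{4}+1=2640 .
\]
Fix a closed two-form $F_0$ and put $F=F_0+\Pi$ with $\Pi\in\mathcal{P}$. The
form $\Pi$ is recovered smoothly from $x$ and the Taylor polynomial of $F$ at
$x$. The forms $\Pi$ for which Eq.~(\ref{e8}) has an admissible solution near
some point therefore lie in countably many smooth images of open subsets of
$\mathbb{R}^{2468}$, one for each $\nu$. They have measure zero in
$\mathcal{P}$. The same is true of those for which $F$ vanishes near some point,
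since they are determined by that point. For any other $\Pi$, a five-parameter
geodesic family would have a regular point with $F\neq0$, and Sec.~3 would give
a contradiction.

Thus, \emph{for any $\eta$ and $F_0$, and for almost every
$\Pi\in\mathcal{P}$, the field $F_0+\Pi$ has no five-parameter geodesic family
in any part of the domain, for any connection.}

\bigskip
8. One might try to avoid these restrictions by asking only for the spatial
orbits and replacing $t$ by auxiliary coordinates $y$. In Newtonian mechanics
this succeeds. For a potential $\Phi>0$, every geodesic of Eisenhart's metric
$d\mathbf{x}^2+dy^2/(2\Phi)$ with $dy\ne0$ projects to an orbit, and all
energies occur \cite{E}. The relativistic case is different.

Let $\mathbf{E}$ and $\mathbf{B}$ be static fields in flat spacetime. With
spatial arc length $s$ and $\mathbf{n}=d\mathbf{x}/ds$, Eq.~(\ref{e2}) becomes
\begin{equation}\label{e17}
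 \frac{d\mathbf{n}}{ds}=a\,\mathbf{E}_\perp+b\,\mathbf{n}\times\mathbf{B},
 \qquad \frac{d\gamma}{ds}=\mathbf{E}\cdot\mathbf{n},
\end{equation}
where $a=\gamma/(\gamma^2-1)$, $b=(\gamma^2-1)^{-1/2}$, and $\perp$ denotes the
part orthogonal to $\mathbf{n}$. Call $(\mathbf{x},\mathbf{n})$ \emph{general}
if $\mathbf{E}\cdot\mathbf{n}\ne0$, $\mathbf{E}_\perp\ne0$, and either
$\mathbf{B}=0$ near $\mathbf{x}$ or
$\mathbf{E}_\perp\cdot\mathbf{B}_\perp\ne0$. Such pairs are open and dense over
the region $\mathbf{E}\ne0$.

Take any affine connection on a space with coordinates $(\mathbf{x},y)$, where
$y$ has any number of components, and put $z=dy/ds$. Its geodesics satisfy
\[
 d\mathbf{n}/ds=-\boldsymbol{\Gamma}_\perp,\qquad
 dz/ds=-\Gamma^y+(\mathbf{n}\cdot\boldsymbol{\Gamma})\,z ,
\]
where $\boldsymbol{\Gamma}$ and $\Gamma^y$ are quadratic forms in
$(\mathbf{n},z)$. Differentiation along geodesics therefore preserves the class
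of polynomials in $z$ with coefficients smooth in $(\mathbf{x},y,\mathbf{n})$.

Suppose that the geodesics through an open set of data
$(\mathbf{x},y,\mathbf{n},z)$, with $(\mathbf{x},\mathbf{n})$ general, project
to orbits. The first of Eqs.~(\ref{e17}) then determines $a$ as a polynomial in
$z$. Since $da/d\gamma<0$, it determines $\gamma$ as a smooth function of the
data.

If $\mathbf{B}\ne0$, the vectors $\mathbf{E}_\perp$ and
$\mathbf{n}\times\mathbf{B}$ are independent, so $b$ is also a polynomial in
$z$. The relation $a^2=b^2(1+b^2)$ shows that $q=a/b$ is a polynomial with
$(q-b)(q+b)=1$. If $\mathbf{B}=0$, put $q=(\gamma^2+1)/(\gamma^2-1)$ instead.
Then $q^2=1+4a^2$, and the second of Eqs.~(\ref{e17}) gives
\[
 \frac{da}{ds}=-\tfrac12\,(1+4a^2-q)\;\mathbf{E}\cdot\mathbf{n}.
\]
So $q$ is again a polynomial in $z$, now with $(q-2a)(q+2a)=1$.

Two polynomials whose product is $1$ are constant. In both cases, therefore,
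$\gamma$ is independent of $z$, and by Eq.~(\ref{e17}) so is $d\mathbf{n}/ds$.
In the identity
\[
 \mathbf{n}\cdot\partial_{\mathbf{x}}\gamma+z\cdot\partial_y\gamma
 +\frac{d\mathbf{n}}{ds}\cdot\partial_{\mathbf{n}}\gamma
 =\mathbf{E}\cdot\mathbf{n}
\]
only the second term depends on $z$. Hence $\partial_y\gamma=0$, and locally
$\gamma=\gamma(\mathbf{x},\mathbf{n})$.

Thus, \emph{where $\mathbf{E}\ne0$, in any dimension and for any connection, an
open set of geodesics that project to relativistic orbits yields locally only
one energy for each general position and direction.} A representation of all
the orbits must single out its geodesics by a constraint, as the isotropy
condition does in the Kaluza--Klein construction \cite{M}.

\bigskip
In conclusion, the representation of the motion of a charge by isotropic
geodesics extends from potential fields to all the fields of Sec.~5, and it
needs only one of torsion and nonmetricity. It is also optimal: in a nonzero
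field no affine connection on spacetime carries a family with more parameters,
and every geodesic family with as many is locally of this kind near its regular
points. Families with four or fewer parameters have not been classified here.
The perturbations in Sec.~7 may carry currents, so no claim is made about
genericity among source-free fields.

\end{document}
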